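# Sharper bounds on the resolvent degree of the sporadic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We lower the best known upper bound on the resolvent degree of 18 of the 26 sporadic groups, over every field. In positive characteristic we prove that a finite group with a faithful self-dual representation of dimension $N\ge2$ has resolvent degree at most $\lfloor N/2\rfloor$. For the Monster, the bound 196872 becomes 196868 over every field, and 98441 in every positive characteristic.

## 1. Introduction

The resolvent degree $\mathrm{RD}_k(G)$ of a finite group $G$ is the least $d$ such that every $G$-Galois extension of fields containing $k$ embeds in a tower of finite extensions of essential dimension at most $d$. Write $\mathrm{RD}(n)=\mathrm{RD}_{\mathbb C}(S_n)$.

**Known results.** Gómez-Gonzáles, Sutherland and Wolfson [GSW] bounded $\mathrm{RD}_k(G)$ for every sporadic group $G$ and every field $k$. Gómez-Gonzáles [GG] improved seven of these bounds, which are starred in Table 1. Reichstein and Scavia [RS] proved $\mathrm{RD}(n)\le n-2-\lfloor\sqrt{n-2}\rfloor$ for $n\ge5$. In the defining characteristic, Edens and Reichstein [ER] bounded the resolvent degree of $\mathrm{Sp}_N(q)$ and $\mathrm{GU}_N(q)$ by $\max\{N-2,\mathrm{RD}_k(S_{q+1})\}$.

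**Theorem A.** *The bounds in column A of Table 1 hold for every field $k$. Moreover, $\mathrm{RD}(n)\le n-6$ for $n\ge16$, and $\mathrm{RD}(n)\le n-7$ for $n\ge22$.*

The previous thresholds in the last sentence were 18 and 27 [RS].

**Theorem B.** *Let $\operatorname{char}k=p>0$. Suppose that a finite group $G$ has a representation of dimension $N\ge2$ over $\overline{\mathbb F}_p$, with solvable kernel and Brauer character $\varphi$. Suppose that, for some $a\ge0$, we have $\varphi(g^{-1})=\varphi(g^{p^a})$ for all $p$-regular $g$. Then*
$$\mathrm{RD}_k(G)\le\lfloor N/2\rfloor .$$
*In particular, the bounds in column B of Table 1 hold. An entry followed by $(f)$ is asserted for $p\equiv-1\pmod f$. The other 17 entries hold for every $p>0$.*

**Table 1.**

| $G$ | $N$ | previous | A | B |
|---|---|---|---|---|
| J₂ | 6 | 5 | – | 3 |
| M₁₁ | 10 | 6 | – | 5 |
| M₁₂ | 11 | 7 | – | 5 |
| M₂₂ | 10 | 8 | 7 | 5 (7) |
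| Suz | 12 | 10 | – | 6 (3) |
| J₃ | 18 | 16 | 15 | 9 (15) |
| M₂₃ | 22 | 17 | 16 | 11 |
| M₂₄ | 23 | 18 | 17 | 11 |
| HS | 22 | 18 | 17 | 11 |
| McL | 22 | 18* | 17 | 11 |
| Co₃ | 23 | 20 | 19 | 11 |
| Co₂ | 23 | 20 | 19 | 11 |
| Co₁ | 24 | 21 | – | 12 |
| Ru | 28 | 25* | 24 | 14 (4) |
| He | 51 | 47* | – | 25 (7) |
| J₁ | 56 | 51 | – | 28 |
| Fi₂₂ | 78 | 74 | – | 39 |
| HN | 133 | 129 | 128 | 66 |
| Th | 248 | 244 | 243 | 124 |
| O'N | 342 | 338 | 337 | 171 (24) |
| Fi₂₃ | 782 | 775* | 773 | 391 |
| Fi₂₄′ | 783 | 778* | 776 | 391 (3) |
| J₄ | 1333 | 1328 | 1327 | 666 (7) |
| Ly | 2480 | 2475 | 2473 | 1240 (11) |
| 𝔹 | 4371 | 4364* | 4362 | 2185 |
| 𝕄 | 196883 | 196872* | 196868 | 98441 |

For the eight groups marked with a dash, we obtain no improvement in characteristic zero.

Theorem B applies to the finite symplectic, orthogonal and unitary groups in their defining characteristic. It also gives $\mathrm{RD}_k(S_n)\le\lfloor (n-1)/2\rfloor$ for all $n\ge3$ and all $p>0$. So the analogue of Hilbert's octic conjecture $\mathrm{RD}(8)=4$ fails in every positive characteristic. This was shown for $p=2$ in [ER].

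**Sources of the ideas.** Both theorems develop observations made for polynomials in [RS]. The last step of that paper is a count of equations in the style of Tsen; Lemma 1 turns it into a descent principle for arbitrary representations. The same paper uses Tschirnhaus transformations that involve only a few coefficients; Section 3 does this with iterates of Frobenius in place of powers of a root. Lemma 2(c) is the classical polar method, as used in [Se, Su, GG]. The bound 7 for M₂₂ was predicted in [GSW].

**Group-theoretic input.** For each sporadic $G$, let $V$ be the irreducible complex representation of dimension $N$ used in [GSW]. It is a faithful representation of a perfect central extension $\tilde G$ of $G$. We use the Molien coefficients in [GSW, Appendix A], character data from [At], and some standard models recalled in Section 5. All the codimension statements we need are proved below.

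## 2. A descent lemma

By [Re, Theorems 1.2 and 1.3], $\mathrm{RD}_k(G)$ depends only on the characteristic of $k$ and is at most $\mathrm{RD}_{\mathbb C}(G)$. So we take $k=\mathbb C$ for Theorem A and $k=\overline{\mathbb F}_p$ for Theorem B.

Fix $d\ge1$. Throughout, $K\supset k$ is a field *closed at level $d$*, meaning that it has no nontrivial finite extension of resolvent degree at most $d$. Let $\Gamma$ be its absolute Galois group. We use three standard facts [Re, §§6–10].

* **(K1)** $K$ contains the algebraic closure of each subfield of transcendence degree at most $d$ over $k$. Hence $K$ is closed under radicals and has no nontrivial cyclic extension, so every finite quotient of $\Gamma$ is perfect.
* **(K2)** If $\mathrm{RD}(n)\le d$, every continuous action of $\Gamma$ on at most $n$ points is trivial.
* **(K3)** If every continuous homomorphism $\Gamma\to G$ is trivial, for every such $K$, then $\mathrm{RD}_k(G)\le d$.

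In (K2) we use only $\mathrm{RD}(n)\le n$, together with $\mathrm{RD}(n)\le n-5$ for $n\ge9$ [Se] and $\mathrm{RD}(n)\le n-6$ for $n\ge21$ [Su, RS].

In (K3) we may replace $G$ by a finite central extension, because $H^2(\Gamma,\mathbb Z/\ell)=0$ for every prime $\ell$. For $\ell\ne\operatorname{char}k$ this follows from the Merkurjev–Suslin theorem, since $K^\times$ is divisible. For $\ell=\operatorname{char}k$ it holds for every field.

Let $\rho:\Gamma\to H$ be a continuous surjection onto a finite group, and let $U$ be a representation of $H$ over $k$. Put
$$U_\rho=\{v\in U\otimes_k\overline K:\ \gamma(v)=\rho(\gamma)^{-1}v\text{ for all }\gamma\in\Gamma\}.$$
By Galois descent, $U_\rho$ is a $K$-form of $U\otimes\overline K$. Every $H$-invariant form on $U$ restricts to a form over $K$ on $U_\rho$. For $v\neq0$, let $\tau(v)$ be the transcendence degree over $k$ of the field generated by the ratios of the coordinates of $v$ in a basis of $U$.

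Recall the Tsen–Lang theorem [Pf, Ch. 5]. Over a field of transcendence degree at most $j$ over an algebraically closed field, forms of positive degrees $e_1,\dots,e_s$ in more than $\sum e_i^{\,j}$ variables have a nontrivial common zero.

**Lemma 1.** *Let $U$ be irreducible and nontrivial, and let $0\ne v\in U_\rho$.*

*(a) We have $\tau(v)>d$. In particular, $\dim U\ge d+2$.*

*(b) If $\tau(v)\le d+j$, then any $H$-invariant forms of positive degrees $e_1,\dots,e_s$ with $\sum e_i^{\,j}<\dim U$ have a nontrivial common zero in $U_\rho$.*

*Proof.* Some invariant form $f$ of positive degree has $f(v)\ne0$. By (K1) we may rescale $v$ so that $f(v)=1$. The field $M$ generated over $k$ by the coordinates of $v$ is then $\Gamma$-stable and has transcendence degree $\tau(v)$.

The kernel of the action of $\Gamma$ on $M$ is $\{\gamma:\rho(\gamma)v=v\}$. This is a normal subgroup with a nonzero fixed space in $U$, so it acts trivially on $U$. Hence $M$ is Galois over $L=M^\Gamma\subset K$, and its Galois group is the image $\bar H\ne1$ of $H$ in $\mathrm{GL}(U)$.

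If $\tau(v)\le d$, then (K1) gives $M\subset K$, a contradiction. Since $\tau(v)\le\dim U-1$, this proves (a).

By Galois descent for $M/L$, the space $U_\rho$ has a basis consisting of vectors with coordinates in $M$. In this basis, all invariant forms have coefficients in $L$. Choose $L_0\subset L$ of transcendence degree $d$ over $k$. By (K1), the compositum $L\overline{L_0}$ lies in $K$. It has transcendence degree at most $j$ over $\overline{L_0}$, so the Tsen–Lang theorem gives (b). ∎

## 3. Proof of Theorem B

Put $d=\lfloor N/2\rfloor$, and suppose that $\rho:\Gamma\to G$ has image $H\ne1$. Since $H$ is perfect, the given representation has a nontrivial $H$-composition factor $U$. By Lemma 1, $n=\dim U>N/2$. So $U$ is the only composition factor of its dimension, and the hypothesis gives $U^*\cong U^{(p^a)}$.

Realize $U$ over the field $\mathbb F_Q$ generated by its traces, where $Q=p^h$. Since $U\cong U^{(p^{2a})}$, we have $h\mid 2a$. Hence either $U$ is self-dual, or $Q=q^2$ and $U^*\cong U^{(q)}$. Accordingly, one of the following holds [KL, §2.10].

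* **(O)** $Q=q$ is odd, and $H$ preserves a nondegenerate symmetric form $b$ over $\mathbb F_q$.
* **(S)** $Q=q$, and $H$ preserves a nondegenerate alternating form $b$ over $\mathbb F_q$.
* **(U)** $Q=q^2$, and in a suitable basis $H$ preserves $\sum x_iy_i^q$. Here we put $b(x,y)=\sum x_iy_i$.

In characteristic 2, an invariant symmetric form is automatically alternating, because its isotropic vectors form a nonzero submodule.

Let $\sigma$ raise coordinates to the $q$-th power, and let $F=\sigma^\varepsilon$ raise them to the $Q$-th power. Then $F$ commutes with $H$ and $\Gamma$, so it preserves $U_\rho$. For $j\ge1$, put $n_j=j-1$, $j$ or $2j-1$ in cases (O), (S) or (U) respectively. Define
$$c_j(v)=b(v,\sigma^{n_j}v).$$
These are the familiar invariants of the finite classical groups. In particular, they are $H$-invariant homogeneous forms.

Let $0\ne\theta\in U_\rho$.

*Step 1. The vectors $\theta,F\theta,\dots,F^{n-1}\theta$ are linearly independent over $\overline K$.*

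The span of all the $F^i\theta$ is $F$-stable, so it is defined over $\mathbb F_Q$. It is therefore $\Gamma$-stable. Since $\gamma(F^i\theta)=\rho(\gamma)^{-1}F^i\theta$, it is also $H$-stable, so it is the whole space. Once one $F^i\theta$ lies in the span of its predecessors, so do all later ones. The claim follows.

*Step 2. The coordinates of $\theta$ are algebraic over $k(c_1(\theta),\dots,c_n(\theta))$.*

The differential of $c_j$ at $\theta$ is $b(\,\cdot\,,\sigma^{n_1}F^{j-1}\theta)$, with an extra factor 2 when $n_j=0$. By Step 1, the map $(c_1,\dots,c_n):\mathbb A^n\to\mathbb A^n$ is étale at $\theta$. This proves the claim.

*Step 3. Making one more invariant vanish.*

By Step 2 and Lemma 1(a), some $c_j(\theta)$ with $j\le n$ is nonzero. Let $r$ be the first such index. Choose $\theta$ so that $r$ is as large as possible, and rescale so that $c_r(\theta)=1$. Step 2 and Lemma 1(a) give $d<\tau(\theta)\le n-r$. Since $n\le2d+1$, it follows that $r\le d$.

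Consider $v=\sum_{i=0}^r a_iF^i\theta$, with unknowns $a_0,\dots,a_r$. Then
$$c_j(v)=\sum_{i,l=0}^r a_i\,a_l^{\,q^{n_j}}\;b(\sigma^{\varepsilon i}\theta,\ \sigma^{\varepsilon l+n_j}\theta).$$
For all $x,y\ge0$ we have
$$b(\sigma^x\theta,\sigma^y\theta)=\pm\, b(\theta,\sigma^{|x-y|}\theta)^{q^{\min(x,y)}}.$$
The number $|\varepsilon(l-i)+n_j|$ is one of $n_1,\dots,n_{j+r}$. The only exception is that it may be 0 in case (S), and then the coefficient vanishes.

Thus $c_1(v),\dots,c_r(v)$ are $r$ forms in $r+1$ unknowns, with coefficients in
$$k\bigl(c_{r+1}(\theta),\dots,c_{2r}(\theta)\bigr).$$
This subfield of $K$ has transcendence degree at most $r\le d$. By (K1), the forms have a nontrivial common zero over $K$. The resulting vector $v$ lies in $U_\rho$, and it is nonzero by Step 1. This contradicts the maximality of $r$ and proves the general bound.

For column B, apply the bound to $\tilde G$ and a reduction of $V$ modulo $p$. The kernel of the reduction is a $p$-group. For the 17 unmarked entries, the character of $V$ is real [At], so we take $a=0$. For an entry marked $(f)$, its values lie in $\mathbb Q(e^{2\pi i/f})$ [At], so $a=1$ works when $p\equiv-1\pmod f$. ∎

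## 4. Solving small systems

From now on $k=\mathbb C$. For a list $E$ of degrees, let $\nu(E)$ be the least $n$ such that every system of forms of these degrees over $K$, in at least $n$ variables, has a nontrivial zero. Exponents in a list denote repetition.

**Lemma 2.**

*(a) $\nu(e_1,\dots,e_s)\le s+1$ if $\mathrm{RD}(e_1\cdots e_s)\le d$, or if $\sum_i\binom{e_i+s}{s}\le d$.*

*(b) $\nu(1,E)\le1+\nu(E)$ and $\nu(2,E)\le2\nu(E)$.*

*(c) For $m\ge1$, form $E^{(m)}$ by replacing each entry $e$ of $E$ with $\binom{e-i+m-1}{m-1}$ copies of $i$, for every $1\le i\le e$. If $\nu(E')\le m+1$, then $\nu(E,E')\le m+\nu(E^{(m)})$.*

*Proof.* (a) The zero set in $\mathbb P^s$ is nonempty. By Bézout's inequality, a general $K$-subspace of complementary dimension meets it in a nonempty set of at most $\prod e_i$ points. Under the first hypothesis, apply (K2). Under the second, the system has at most $d$ coefficients, so apply (K1).

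(b) The first claim is clear. For the second, a quadratic form in $2n$ variables over a quadratically closed field vanishes on an $n$-dimensional subspace.

(c) We build an $(m+1)$-dimensional subspace on which the forms of type $E$ vanish. Suppose they vanish on the span of independent vectors $v_1,\dots,v_l$, where $0\le l\le m$. For $w$ in a complement, require every coefficient of each $f(\sum x_av_a+w)$, viewed as a polynomial in $x$, to vanish. The degrees of these conditions on $w$ form a sublist of $E^{(m)}$, so they have a nonzero solution. Finally, solve the forms of type $E'$ on the resulting subspace. ∎

We record the consequences we need. For $d\ge7$ we have $\nu(3,4)\le3$. Hence, for $e\le12$,
$$\nu(2,3,4)\le6,\qquad \nu(4,e)\le1+\nu(1,2,3,4)\le8. \tag{1}$$

For $d\ge15$ we have $\nu(4,5)\le3$, and so $\nu(3,4,5)\le2+\nu(1^3,2^2,3)\le9$. We also have $\nu(2^4,3)\le1+\nu(1^4,2^4)\le10$, and so $\nu(2^2,3,4,5)\le2+\nu(1^7,2^4,3)\le19$. Therefore
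$$\nu(2,4,5)\le6,\qquad\nu(2,3,4,5)\le18,\qquad\nu(2,5,6)\le1+\nu(1^2,2^2,3,4,5)\le22. \tag{2}$$

Part (c) with $m=1$ gives $\nu(2^s)\le1+s(s+1)/2$, by induction on $s$. Moreover,
$$(2,3,4)^{(3)}=(1^{19},2^{10},3^4,4),\qquad (2,3,4)^{(7)}=(1^{119},2^{36},3^8,4).$$
Apply (c) once more, taking the quadrics as $E$ and the cubics and the quartic as $E'$. This gives
$$\nu(2,3,4,E')\le3+19+(5+50+56)=133\quad\text{if }\nu(E')\le4\text{ and } d\ge324, \tag{3}$$
$$\nu(2,3,4,E')\le7+119+(9+324+667)=1126\quad\text{if }\nu(E')\le8\text{ and } d\ge26244. \tag{4}$$

## 5. Regular sequences of invariants

Forms $f_1,\dots,f_r$ of positive degree are a regular sequence if and only if their zero set has codimension $r$. In that case, any $s$ of them cut out a set of codimension $s$.

### 5.1. Unique factorization

**Lemma 3.** *There are regular sequences of $\tilde G$-invariants of the following degrees:*

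* *M₂₂: $(4,6)$; J₃: $(6,9)$; O'N: $(6,6)$;*
* *Co₃: $(2,6,8)$; Co₂: $(2,8,10)$; HN: $(2,6,7)$; Th: $(2,8,8)$;*
* *Ru: $(4,8,12)$.*

*Proof.* For the first line, put $A=\mathbb C[V]$. Otherwise put $A=\mathbb C[V]/(f)$, where $f$ is the invariant of least positive degree. Let $e,e'$ be the last two degrees listed. The Molien series show that $e$ is the least positive degree in $A^{\tilde G}$. They also show that there are nonzero $g,h\in A^{\tilde G}$ of degrees $e,e'$ with $h\notin gA^{\tilde G}$.

Suppose that $A$ is factorial. Then $\gcd(g,h)$ is invariant, because $\tilde G$ is perfect. By the choice of $g$ and $h$ it is constant, so $g,h$ is a regular sequence in $A$.

It remains to prove that $A$ is factorial. By Grothendieck's theorem [Gr, XI, 3.14], it suffices that $\{df=0\}$ has codimension at least 5 in $V$. This is clear for the quadrics, which are nondegenerate.

For Ru we use the Conway–Wales configuration [CW, Wi, BV]. It is an invariant set of $4\cdot4060$ unit vectors in $V$, closed under multiplication by $i$. The Hermitian product of two non-proportional members lies in $\{0,\pm\frac14,\pm\frac i4\}$. The set contains an orthonormal basis $a_1,\dots,a_{28}$.

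Let $t$ run over one vector on each of the 4060 lines, and define the invariant symmetric form
$$T(v_1,v_2,v_3,v_4)=\tfrac1{10}\sum_t\prod_{j}\langle v_j,t\rangle .$$
The module $\mathrm{Sym}^2V$ is irreducible of dimension 406. By Schur's lemma, the orthogonal projections onto the vectors $t\otimes t$ sum to $10\cdot\mathrm{id}$. Since $\langle a_i,t\rangle^2$ is real, it follows that
$$T(a_i,a_i,v,w)=\langle v,a_i\rangle\langle w,a_i\rangle. \tag{5}$$
So we may take $f(v)=T(v,v,v,v)$.

By Schur's lemma and (5), $T$ defines an isometry from $\mathrm{Sym}^2V$ to its dual. Writing $T_{ijkl}=T(a_i,a_j,a_k,a_l)$, we get $\sum_{k,l}|T_{ijkl}|^2=\frac12$ for $i\ne j$. The mean of $|T_{ijkl}|^2$ over 4-element sets of indices is therefore at most $1/\bigl(4\binom{26}2\bigr)=1/1300$. Choose a 5-element set of indices whose five 4-element subsets contribute a total of at most $1/260$.

Let $x$ be supported on this set, with largest coordinate $|x_i|=1$. By (5) and Cauchy–Schwarz,
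$$|T(x,x,x,a_i)-x_i^3|\le6\sum_{\{j,k,l\}}|T_{ijkl}|\le 12/\sqrt{260}<1,$$
where the sum is over the four triples in the set that omit $i$. So $\{df=0\}$ meets this 5-dimensional subspace only at 0, and has codimension at least 5. ∎

### 5.2. Restriction to power sums

Let $P_e=\sum_{i=1}^m x_i^e$ and $W=\{P_1=0\}\subset\mathbb C^m$. Let $I_e\subset\mathbb C[W]$ be the ideal $(P_1,\dots,P_e)$. Given a linear embedding $W\subset V$, call a form $f$ of degree $e$ *triangular* if $f|_W\equiv cP_e \pmod{I_{e-1}}$ for some $c\ne0$.

Triangular forms $f_1,\dots,f_r$ of distinct degrees in $[2,m]$ are a regular sequence. Indeed, together with the power sums of the other $m-1-r$ degrees in $[2,m]$, they generate $I_m$, whose only zero is 0. So they cut out codimension $r$ in $W$, and hence in $V$.

**Lemma 4.** *There are regular sequences of $\tilde G$-invariants of the following degrees:*

* *HS: $(2,4,5,6)$; McL: $(2,5,6,7)$;*
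* *Fi₂₃: $(2,3,\dots,9)$; Fi₂₄′: $(3,6,\dots,18)$;*
* *𝔹: $(2,4,\dots,16)$; 𝕄: $(2,3,\dots,15)$.*

*Proof.* In each case we exhibit triangular invariants.

**HS and McL.** Let $A$ be the adjacency matrix of the Higman–Sims or McLaughlin graph [BV]. Its nontrivial eigenvalues are $2,-8$ or $2,-28$, respectively. The module $V$ is the eigenspace for the negative eigenvalue. For a coclique $S$ of size $m$, embed the space $W$ of sum-zero functions on $S$ into $V$ by $x\mapsto y=(2-A)x$. Take $f_e=\sum_t y_t^e$, summed over all vertices.

By inclusion–exclusion, modulo $I_{e-1}$ we have
$$\sum_{i<j}(x_i+x_j)^e\equiv(m-2^{e-1})P_e,\qquad\sum_{i<j<l}(x_i+x_j+x_l)^e\equiv\Bigl(\tbinom m2-2^{e-1}m+3^{e-1}\Bigr)P_e .$$

The vertices of the Higman–Sims graph are a base vertex and the points and blocks of $S(3,6,22)$. A point is adjacent to the base vertex and to the blocks containing it. Let $S$ be the six points of a block. The nonzero coordinates of $y$ are $2x_i$ (once each) and $-(x_i+x_j)$ (four times each). For $e=2,4,5,6$ we get $c=20,8,72,-40$.

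The vertices of the McLaughlin graph are the 22 points, 77 hexads and 176 heptads obtained by deleting a point from $S(4,7,23)$. A point is adjacent to the hexads not containing it and to the heptads containing it. Let $S$ be the seven points of a heptad. The nonzero coordinates of $y$ are
$$2x_i,\quad x_i,\quad -x_i,\quad x_i+x_j+x_l,\quad -(x_i+x_j+x_l),$$
with multiplicities $1,6,10,1,3$. For $e=2,5,6,7$ we get $c=60,48,240,-480$.

**The Monster.** Here $V=1^\perp$ in the Griess algebra. This algebra contains 48 pairwise annihilating idempotents of equal norm [MN]. Take these as the basis of $\mathbb C^{48}$. The invariant $(v^e,1)$, where $v^e=v\cdot v^{e-1}$, restricts to a nonzero multiple of $P_e$.

For the remaining groups, say that a polynomial map $y$ on $W$ has *type $e$* if $y_i\equiv cx_i^e\pmod{I_e}$ for all $i$, with a single constant $c\neq0$. If $y$ and $z$ have types $e,e'\ge1$, then $\sum y_i\in I_e$. Also, $\sum y_iz_i$ is a nonzero multiple of $P_{e+e'}$ modulo $I_{e+e'-1}$.

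**The Baby Monster.** The sublattice $\sqrt2A_{23}$ of the Leech lattice gives idempotent axes $t_{ab}$ in the Griess algebra, indexed by the pairs in a 24-element set [Co, DLMN]. They satisfy $t_{ab}t_{ac}=\frac18(t_{ab}+t_{ac}-t_{bc})$, and axes for disjoint pairs have product 0. The inner products are $1$, $\frac18$ and $0$ for equal, overlapping and disjoint pairs.

Label the set $0,0',1,\dots,22$. Then $V$ is the $\frac14$-eigenspace of $t=t_{00'}$. Put $u_i=t_{0i}-t_{0'i}$ and $s_i=t_{0i}+t_{0'i}$. For $i\ne j$,
$$tu_i=\tfrac14u_i,\qquad u_i^2=\tfrac14(3s_i+t),\qquad u_iu_j=\tfrac18(s_i+s_j-2t_{ij}),$$
$$s_iu_i=u_i,\qquad s_iu_j=\tfrac18(u_i+u_j),\qquad t_{ij}u_i=\tfrac18(u_i-u_j).$$
Take the $u_i$ as the basis of $\mathbb C^{22}\subset V$. For $x\in W$ and $y\in\mathbb C^{22}$, we obtain $(x,y)=\frac32\sum x_iy_i$. We also obtain $(x\cdot x)\cdot y\in\mathbb C^{22}$, with
$$\bigl((x\cdot x)\cdot y\bigr)_i=\tfrac38x_i^2y_i+\tfrac1{16}\Bigl(2P_2y_i+x_i^2\sum_jy_j+x_i\sum_jx_jy_j\Bigr).$$
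So multiplication by $x\cdot x$ raises the type by 2. Writing $L_w$ for multiplication by $w$, the invariants $(v,L_{v\cdot v}^{\,j}v)$ are triangular of degree $2j+2$.

**The Fischer groups.** We use the Conway–Parker algebra [At, Wi, Hö]. This is the 783-dimensional module for $3.\mathrm{Fi}_{24}'$, with an invariant Hermitian form and an invariant conjugate-bilinear product $*$. It has a subalgebra $\mathbb C^{24}$ on which $\langle y,z\rangle=\frac18\sum y_i\bar z_i$ and $y*z=\overline{y\circ z}$, where
$$(y\circ z)_i=-y_iz_i+\tfrac18\Bigl(y_i\sum z_j+z_i\sum y_j+\sum y_jz_j\Bigr)-\tfrac1{128}\sum y_j\sum z_j .$$
(These are the usual structure constants $-81,15,-1$, divided by 128.) The product $\circ$ adds types.

For Fi₂₄′, the map $\Psi_v(w)=(v*v)*(v*w)$ is polynomial, and it restricts to $(x\circ x)\circ(x\circ y)$. So the invariants $\langle\Psi_v^{\,j}(v),v*v\rangle$ are triangular of degree $3j+3$, with $m=24$.

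The subgroup Fi₂₃ fixes $\omega=(1,\dots,1,-7)$, and its module is $V=\omega^\perp$. The product
$$v\cdot w=\omega*(v*w)-\langle\omega,v*w\rangle\,\omega$$
is bilinear and Fi₂₃-invariant. Substitution shows that it restricts to $\circ$ on $\mathbb C^{24}$. Take $m=23$ and $x_{24}=0$. Then $\langle x\circ y,\omega\rangle=\frac18\sum x_iy_i$ for $x\in W$. So the invariants $\langle v^e,\omega\rangle$, where $v^e=v\cdot v^{e-1}$, are triangular. ∎

### 5.3. Invariants of moderate degree

**Lemma 5.** *Let $\tilde G$ be a finite unitary group on $V=\mathbb C^N$, with scalar subgroup $Z$, and put $G=\tilde G/Z$. Suppose that $|\operatorname{tr}g|\le\beta$ for all $g\notin Z$. Let $D=2l$ be divisible by $|Z|$, and let $c<N$ and $0<u<1$. If*
$$|G|\binom{l+c}{c}^2e^{-(N-\beta)u}\,u^{-D}(1-u)^{-N}<\binom{N+D-1}{D}, \tag{6}$$
*then the common zero set of the invariants of degree $D$ has codimension greater than $c$.*

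*Proof.* For a unit vector $v$, consider the invariant $w\mapsto\sum_{g\in G}\langle gw,v\rangle^D$. It is nonzero at $v$ provided that
$$S(v)=\sum_{g\ne1}|\langle gv,v\rangle|^D<1.$$
So it suffices to find a subspace $W$ of dimension $c+1$ on whose unit sphere $S<1$.

On this sphere, the function $\langle gv,v\rangle^l$ belongs to the unitarily invariant space of polynomials of bidegree $(l,l)$. That space has dimension $\binom{l+c}c^2$. For an orthonormal basis $h_i$ of it, $\sum|h_i|^2$ is constant and equal to the dimension. By Cauchy–Schwarz, the maximum of $|\langle gv,v\rangle|^D$ on the sphere is therefore at most $\binom{l+c}c^2$ times its mean. Averaging over $W$ gives
$$\mathbb E_W\max_{W}S\le\binom{l+c}c^2\sum_{g\ne1}\mathbb E_v|\langle gv,v\rangle|^D, \tag{7}$$
where $v$ is uniform on the unit sphere of $V$.

Fix $g\notin Z$, with eigenvalues $\lambda_i$. Let $z$ be a standard complex Gaussian vector, and put $Y=\langle gz,z\rangle$. Separating the length of $z$ from its direction gives
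$$\mathbb E|Y|^D=D!\binom{N+D-1}D\,\mathbb E_v|\langle gv,v\rangle|^D.$$
On the other hand,
$$\mathbb E\,e^{sY+t\bar Y}=\prod_i(1-s\lambda_i-t\bar\lambda_i)^{-1}=\exp\sum_{j\ge1}\frac1j\sum_i(s\lambda_i+t\bar\lambda_i)^j .$$
This series is dominated coefficientwise by $\Phi(s+t)$, where
$$\Phi(u)=\exp\Bigl(\beta u+N\sum_{j\ge2}u^j/j\Bigr)=e^{-(N-\beta)u}(1-u)^{-N}.$$
Comparing the coefficients of $s^lt^l$ gives $\mathbb E|Y|^D\le D!\,u^{-D}\Phi(u)$. By (6), the right side of (7) is less than 1. ∎

**Corollary 6.** *There are regular sequences of $\tilde G$-invariants of the following degrees:*

* *HN: $(2,6,7,114)$; Th: $(2,8,8,144)$; O'N: $(6,6,144,144)$;*
* *J₄: five forms of degree 144; Ly: six forms of degree 144.*

*Proof.* For HN take $\beta=21$ [At], $c=3$, $D=114$ and $u=4/7$. To two decimal places, the natural logarithms of the two sides of (6) are 166.61 and 166.88.

For the other four groups we may take $\beta=N/6$ [At]. Put $D=144$ and $u=D/(N+D)$. The largest term of a binomial distribution with $N+D$ trials is at least $1/(N+D+1)$. Hence
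$$\binom{N+D-1}Du^D(1-u)^N\ge\frac N{(N+D)(N+D+1)}>e^{-9}.$$
So (6) follows from these estimates:

| | Th | O'N | J₄ | Ly |
|---|---|---|---|---|
| $c$ | 3 | 3 | 4 | 5 |
| $\log\bigl(\lvert G\rvert\binom{72+c}{c}^2\bigr)$ is less than | 62 | 50 | 75 | 73 |
| $(N-\beta)u$ is greater than | 75 | 84 | 108 | 113 |

Start from the sequence in Lemma 3, or from the empty sequence for J₄ and Ly. By Lemma 5, general invariants of degree $D$ extend it to a regular sequence of length $c+1$. ∎

## 6. Proof of Theorem A

Let $d$ be the asserted bound, and let $K$ be closed at level $d$. Suppose that $\rho:\Gamma\to\tilde G$ has image $H\ne1$. We derive a contradiction.

Write $V=U\oplus U'$ as $H$-modules, with $U$ irreducible and nontrivial. By Lemma 1(a), $\dim U\ge d+2$. In every case $d+2>N/2$, so Lemma 1(a) also shows that $U'=V^H$.

Let $f_1,\dots,f_r$ be the regular sequence from Section 5, with degrees $e_1,\dots,e_r$. In every case $d=N-1-r$. A nonzero common zero $v$ of $f_1,\dots,f_t$ therefore satisfies $\tau(v)\le d+r-t$.

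It suffices to find $s\le r$ with the following two properties.

* **(i)** Some nonzero $v\in U_\rho$ has $\tau(v)\le d+r-s$.
* **(ii)** $\sum_{i\le t}e_i^{\,r-t+1}<\dim U$ for every $t$ with $s<t\le r$.

Indeed, apply Lemma 1(b) successively for $t=s+1,\dots,r$. At step $t$ it gives a nonzero common zero of $f_1,\dots,f_t$ in $U_\rho$. At the end we have a vector with $\tau\le d$, which contradicts Lemma 1(a).

Property (i) holds whenever $\nu(e_1,\dots,e_s)\le\dim U$.

### 6.1. Fifteen groups

| $G$ | $d$ | $e_1,\dots,e_r$ | $s$ | $\nu(e_1,\dots,e_s)\le$ | sums in (ii) |
|---|---|---|---|---|---|
| M₂₂ | 7 | 4, 6 | 2 | 8 | none |
| J₃ | 15 | 6, 9 | 1 | 2 | 15 |
| HS | 17 | 2, 4, 5, 6 | 3 | 6 | 17 |
| Co₃ | 19 | 2, 6, 8 | 2 | 3 | 16 |
| Co₂ | 19 | 2, 8, 10 | 2 | 3 | 20 |
| Ru | 24 | 4, 8, 12 | 2 | 8 | 24 |
| HN | 128 | 2, 6, 7, 114 | 3 | 4 | 129 |
| Th | 243 | 2, 8, 8, 144 | 3 | 4 | 162 |
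| Fi₂₃ | 773 | 2, 3, …, 9 | 6 | 133 | 203, 44 |
| Fi₂₄′ | 776 | 3, 6, …, 18 | 4 | 133 | 495, 63 |
| 𝔹 | 4362 | 2, 4, …, 16 | 5 | 133 | 3528, 560, 72 |
| 𝕄 | 196868 | 2, 3, …, 15 | 10 | 1126 | 60709, 8280, 1014, 119 |
| O'N | 337 | 6, 6, 144, 144 | 3 | not used | 300 |
| J₄ | 1327 | 144 (five times) | 4 | not used | 720 |
| Ly | 2473 | 144 (six times) | 5 | not used | 864 |

The first eight bounds on $\nu$ come from Lemma 2(a), (1) and (2).

For Fi₂₃, Fi₂₄′ and 𝔹, use (3) with $E'=(5,6,7)$, $(6,9,12)$ and $(6,8,10)$. The products 210, 648 and 480 are less than $d$, so $\nu(E')\le4$.

For 𝕄, use (4) with $E'=(5,\dots,11)$. Here $\nu(E')\le8$, because $\sum_{e=5}^{11}\binom{e+7}7<\binom{19}8=75582<d$.

Every number in the last two columns is less than $d+2$. This proves (ii) in all rows, and (i) in the first twelve.

### 6.2. Property (i) for O'N, J₄ and Ly

We need a nonzero vector in $U_\rho$ with $\tau\le d+1$. Triples of values below refer to O'N, J₄ and Ly, in that order.

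For O'N and Ly, let $X=\mathbb P(V)$. For J₄, let $X$ be the invariant quartic hypersurface. It is reduced and irreducible, since its factors would be invariants of smaller degree. Put $\delta=\deg X$ and $j=3,3,5$, so that $\dim X-j=d+1$.

Let $m_e$ be the dimension of the space of invariants of degree $e$ restricted to $X$. These invariants define a rational map $\phi_e:X\dashrightarrow\mathbb P^{m_e-1}$. Let $b_e$ be the dimension of its image. The image is nondegenerate, so it has degree at least $m_e-b_e$. Applying Bézout's inequality to $b_e$ general members of the linear system gives
$$\deg(\text{closure of a general fibre of }\phi_e)\le\frac{\delta e^{b_e}}{m_e-b_e}. \tag{8}$$

Take $(e,e')=(6,9),(8,10),(6,8)$. The Molien series give $m_e=16,30,23$, and $m_{e'}>60000$ in all three cases. Since $\delta e'^{\,j-1}\le4096$, inequality (8) forces $b_{e'}\ge j$.

We construct a $G$-stable closed set $Z\subset X$ of pure dimension $d+1$. Let $\Lambda$ be a general $K$-subspace of $\mathbb P(V_\rho)$ of the complementary dimension $r-1$. We show that the nonempty finite set $Z\cap\Lambda$ consists of $K$-points.

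*Case 1: $b_e<j$.* Choose $j-b_e$ ratios of invariants of degree $e'$ that are algebraically independent over the function field of $\phi_e(X)$. Let $Z$ be the closure of a general fibre of the map given by $\phi_e$ together with these ratios. By (8) and Bézout's inequality,
$$\deg Z\le\frac{\delta e'^{\,j}}{m_e-j}.$$
So $\deg Z\le56,148,1820$, which is less than $d$ in each case. Now apply (K2) to the $\Gamma$-stable set $Z\cap\Lambda$.

*Case 2: $b_e\ge j$.* Choose $j$ ratios of invariants of degree $e$ that are algebraically independent on $X$. For J₄, the ratio of the two invariant sextics is nonconstant on $X$, and we exchange it for one of these ratios, keeping algebraic independence. Let $Z$ be the closure of a general fibre of the resulting map to $\mathbb A^j$.

Then $Z$ is a union of components of the zero set of $r-1$ invariants, of degrees $(6,6,6)$, $(4,6,8,8)$ or $(6,6,6,6,6)$. Since $\Lambda$ is general, the points of $Z\cap\Lambda$ are isolated zeros of these forms on $\Lambda$. Their coordinates in $\Lambda$ are therefore algebraic over the field generated by the coefficients of the restricted forms. There are $252$, $1270$ or $2310$ such coefficients, fewer than $d$ in each case. Now apply (K1).

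Finally, $\dim U'\le r-1$, so a general $\Lambda$ is disjoint from $\mathbb P(U')$. Lift a point of $Z\cap\Lambda$ to $V_\rho$ and project it to $U_\rho$. The result is nonzero and has $\tau\le d+1$. This proves (i).

### 6.3. McL

Here $d=17$, the degrees are $(2,5,6,7)$, and we take $s=3$. Property (ii) reads $20<\dim U$. If $\dim U=22$, then (2) gives (i).

Otherwise $19\le\dim U\le21$. The invariant quadratic form is nondegenerate on $U$. It therefore defines an irreducible quadric $Q\subset\mathbb P(U)$ of dimension $\dim U-2$.

If $\dim U=19$, an isotropic vector in $U_\rho$ has $\tau\le17$, which contradicts Lemma 1(a).

If $\dim U\ge20$, then one of the other three invariants does not vanish on $Q$, because the common zero set of all four has dimension 17. By Lemma 2(a), we obtain a nonzero vector in $U_\rho$ with $\tau\le\dim U-3$. For $\dim U=20$, this contradicts Lemma 1(a). For $\dim U=21$, it gives (i), and (ii) holds.

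### 6.4. Symmetric groups, M₂₃ and M₂₄

Run the same argument for $S_n$, with $V$ its standard representation of dimension $n-1$. The power sums provide the regular sequence.

Let $n\ge22$ and $d=n-7$. Since $\mathrm{RD}(n-1)\le d$, (K2) shows that $H$ is transitive. So $V^H=0$ and $U=V$. Take the degrees $(2,3,4,5,6)$ and $s=4$. Then (2) gives (i), and (ii) reads $20<n-1$.

Let $n\ge16$ and $d=n-6$. Again $\mathrm{RD}(n-1)\le d$, so $U=V$. Take the degrees $(2,3,4,5)$ and $s=3$. Then (1) gives (i), and (ii) reads $14<n-1$.

Since $\mathrm M_{23}\subset S_{23}$ and $\mathrm M_{24}\subset S_{24}$, we obtain the bounds 16 and 17. This completes the proof of Theorem A. ∎
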